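\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\sH}{\mathsf H}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}
\title[Failure of nonsymmetric Macdonald positivity]{Products of Demazure characters and\\ the failure of nonsymmetric Macdonald positivity}
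\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the nonsymmetric Macdonald positivity conjecture of Blasiak, Haiman, Morse, Pun, and Seelinger, which predicts that modified nonsymmetric Macdonald polynomials expand positively in Demazure atoms. It fails whenever there are at least $28$ nonsymmetric variables, already at $q=0$. The reason is a universality theorem: every atom coefficient of every product of Demazure characters of $\mathrm{GL}(r)$ is a coefficient of a nonsymmetric Kostka polynomial. The same method disproves the positivity conjecture of Orr and Shimozono for quiver Kostka--Shoji polynomials, for a quiver whose underlying graph is a tree. No computer calculation is used.
\end{abstract}

\maketitle

\section*{Introduction}

Haiman~\cite{Hai01} proved that the modified Macdonald polynomials are Schur positive. Much of the later work on these polynomials looks for a finer positivity that would explain this one. The $k$-Schur functions of Lapointe, Lascoux, and Morse~\cite{LLM03} were introduced for this purpose.

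In recent years the search has led to Demazure modules. Blasiak, Morse, and Pun~\cite{BMP} derived the Schur positivity of Catalan functions from expansions in Demazure characters. Kato~\cite{Kat23} lifted their formula to a cohomology vanishing theorem on subbundles of the cotangent bundle of the flag variety. He then used it to categorify $k$-Schur functions, and to show that modified Macdonald polynomials are positive sums of symmetric affine Demazure characters~\cite[Theorem~E and Corollary~F]{Kat25}. In these arguments the symmetric group symmetry appears only at the last step, and the work is done with modules over a Borel subalgebra. This raises a basic question: is Macdonald positivity the symmetrization of a positivity statement in the Demazure theory of $\mathrm{GL}(n)$?

Blasiak, Haiman, Morse, Pun, and Seelinger~\cite{BHMPS} gave this question a precise form. They constructed modified nonsymmetric Macdonald polynomials $\sH_{\eta|\la}(x;q,t)$, indexed by $\eta\in\Z_{\ge0}^n$ and a partition $\la$, whose Weyl symmetrizations are the modified Macdonald polynomials. They conjectured that $\sH_{\eta|\la}$ expands in stable Demazure atoms with coefficients in $\Z_{\ge0}[q,t]$ (Conjecture~\ref{conj:main} below). This would strengthen Haiman's theorem.

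We show that the conjecture is false. Let $K_{\zeta,\eta}(q,t)$ be the coefficient of the atom $\cA_\zeta$ ($\zeta\in\Z^n_{\ge0}$) in $\sH_{\eta|\emptyset}$.

\begin{fthm}[$\doteq$ Theorem~\ref{thm:neg} $+$ Example~\ref{ex:28}]\label{fthm:neg}
For every $n\ge28$, there are explicit $\eta,\zeta\in\Z^n_{\ge0}$ such that
\[
K_{\zeta,\eta}(0,t)\in-350\,t^{14}+t^{15}\Z[t].
\]
The coefficients of the polynomials $K_{\zeta,\eta}$ are unbounded below as $n$ grows.
\end{fthm}

In~\cite{BHMPS}, Conjecture~\ref{conj:main} is deduced from the conjectured atom positivity of flagged LLT polynomials. Hence that conjecture fails as well.

Theorem~\ref{fthm:neg} comes from a structural result. The definition of $\sH_{\eta|\emptyset}$ involves no product of Demazure characters. Nevertheless, all such products can be read off from it. Write $\ka_\gamma$ for the Demazure character, or key polynomial, indexed by $\gamma$.

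\begin{fthm}[$\doteq$ Theorem~\ref{thm:low} $+$ Corollary~\ref{cor:univ}]\label{fthm:univ}
Let $\gamma^1,\ldots,\gamma^m,\xi\in\Z^r$. Let $\phi$ be the sequence $(2,3,\ldots,m+1,1)$ repeated $r$ times. For all large $N$, there are explicit $\zeta$ and $d$ such that
\[
K_{\zeta,N\phi}(0,t)\in c\,t^d+t^{d+1}\Z[t],
\]
where $c$ is the coefficient of $\cA_\xi$ in $\ka_{\gamma^1}\cdots\ka_{\gamma^m}$.
\end{fthm}

Thus Conjecture~\ref{conj:main} contains the atom positivity of products of key polynomials. For two factors, this is the conjecture of Reiner and Shimozono studied by Pun~\cite{Pun16}, and it is the character form of a conjecture of Polo~\cite{Pol89}.

Our method also marks a limit of the geometric input to~\cite{Kat25}. Orr and Shimozono~\cite{OS22} attached Kostka--Shoji polynomials to Lusztig's convolution diagrams of an arbitrary quiver. They conjectured cohomology vanishing, and hence positivity, for all dominant weights. The case of the Jordan quiver follows from~\cite{Kat23}.

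\begin{fthm}[$\doteq$ Theorem~\ref{thm:quiver}]\label{fthm:quiver}
For the star-shaped quiver with one source and nine sinks, there is a dominant weight for which a quiver Kostka--Shoji polynomial equals $-350\,t^{28}$.
\end{fthm}

The proofs run as follows. The polynomial $K_{\zeta,\eta}(0,t)$ is a constant term involving a nonsymmetric Hall--Littlewood polynomial and a key polynomial. We move $\eta$ and $\zeta$ far out in a common direction $\phi$, which is \emph{not} dominant. The constant term then stabilizes. In the limit the variables split into blocks, which interact only through factors $(1-tx_i/x_j)^{-1}$. If the blocks are interleaved, the factors that survive in the lowest degree in $t$ form copies of Lascoux's nonsymmetric Cauchy kernel. Each copy identifies the variables of two blocks, and so the key polynomials living on different blocks get multiplied.

The closest earlier work that we know of is that of Hodges and Yin~\cite{HY}, who gave counterexamples to the atom positivity of products of key polynomials. As we recall it, the sign in their examples is governed by a factor $2-(p-2)(q-2)$. The diagonal case of this factor appears in our Proposition~\ref{prop:seed}, and we claim no novelty for that computation. We prove it from scratch, and use no result of~\cite{HY}. The new step is the passage from products to a single Macdonald polynomial. It is not a specialization: $K_{\zeta,\eta}(0,t)$ is nonnegative both at $t=0$ and at $t=1$ (Remark~\ref{rem:ends}).

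Our results concern the nonsymmetric refinement of Macdonald positivity. They do not decide the filtration conjecture in~\cite{Kat25}, and they do not bear on the conjectures of Knop~\cite{Kno07} and Lapointe~\cite{Lap22}, which use bases depending on $t$.

Section~\ref{sec:prelim} fixes notation and expresses $K_{\zeta,\eta}(0,t)$ as a constant term. Section~\ref{sec:stab} proves the stabilization formula, and Section~\ref{sec:low} derives Theorem~\ref{fthm:univ} from it. Section~\ref{sec:seed} evaluates one constant term. Theorems~\ref{fthm:neg} and~\ref{fthm:quiver} are proved in Section~\ref{sec:cons}.

\section{Preparatory materials}\label{sec:prelim}

\subsection{Conventions}

Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\Z^n$. The group $\Sym_n$ acts by $w\epsilon_i=\epsilon_{w(i)}$ and $wx_i=x_{w(i)}$, and $s_i$ is the transposition $(i,i+1)$. For $\gamma\in\Z^n$, we put
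\[
x^\gamma:=\prod_ix_i^{\gamma_i},\qquad |\gamma|:=\sum_i\gamma_i,\qquad \|\gamma\|:=\sum_i|\gamma_i|.
\]
We call $\gamma$ dominant if it is weakly decreasing. Let $\conv(\gamma)$ be the set of lattice points in the convex hull of $\Sym_n\gamma$. Every $\gamma'\in\conv(\gamma)$ satisfies $\|\gamma'\|\le\|\gamma\|$.

Set $Q_+:=\sum_{i<n}\Z_{\ge0}(\epsilon_i-\epsilon_{i+1})$. A vector $\beta$ lies in $Q_+$ if and only if $|\beta|=0$ and all partial sums $\beta_1+\cdots+\beta_p$ are nonnegative. Put
\[
u_i:=x_i/x_{i+1},\qquad R:=\Z[t][\![u_1,\ldots,u_{n-1}]\!].
\]
We compute in the ring of finite sums of elements $x^\gamma f$ with $\gamma\in\Z^n$ and $f\in R$. In particular, denominators are always expanded in powers of $x_i/x_j$ with $i<j$. We write $\CT$ for the coefficient of $x^0$.

For $C\subset\{1,\ldots,n\}$, let $x_C$ and $\gamma|_C$ be the subsequences indexed by $C$, in increasing order of the indices. We set
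\[
\Delta_t(x_C):=\prod_{i<j,\ i,j\in C}\frac{1-x_i/x_j}{1-tx_i/x_j},\qquad
\Delta(x_C):=\prod_{i<j,\ i,j\in C}(1-x_i/x_j).
\]

\subsection{Hall--Littlewood polynomials, keys, and atoms}

Put $a(u):=(1-tu)/(1-u)$. The Demazure--Lusztig operators
\begin{equation}\label{eqn:tau}
\tau_i:=a(u_i)\,s_i+\bigl(1-a(u_i)\bigr)\qquad(1\le i<n)
\end{equation}
preserve $\Z[t][x_1^{\pm1},\ldots,x_n^{\pm1}]$ and satisfy the braid relations. For example, $\tau_1x_1=x_2+(1-t)x_1$. The operator $\tau_i$ commutes with multiplication by $s_i$-invariant functions. The nonsymmetric Hall--Littlewood polynomials $E_\gamma=E_\gamma(x;t)$, for $\gamma\in\Z^n$, are defined by
\begin{equation}\label{eqn:E}
E_\gamma=x^\gamma\quad(\gamma\text{ dominant}),\qquad E_{s_i\gamma}=\tau_iE_\gamma\quad(\gamma_i>\gamma_{i+1}).
\end{equation}
The exponents of $\tau_ix^\gamma$ lie on the segment from $\gamma$ to $s_i\gamma$. Hence all exponents of $E_\gamma$ lie in $\conv(\gamma)$. Adding $(1^n)$ to $\gamma$ multiplies $E_\gamma$ by $x_1\cdots x_n$.

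At $t=0$, the operator $\tau_i$ becomes the Demazure operator $\pi_i=(1-u_i)^{-1}(s_i-u_i)$, and $E_\gamma$ becomes the key polynomial
\[
\ka_\gamma:=E_\gamma(x;0).
\]
It is the character of the Demazure module generated by an extremal vector of weight $\gamma$. So $x^\gamma$ has coefficient one in $\ka_\gamma$, and all exponents of $\ka_\gamma$ lie in $\gamma+Q_+$. We have $\pi_wx^\la=\ka_{w\la}$ for dominant $\la$ and all $w\in\Sym_n$, and $\pi_i\ka_\gamma=\ka_\gamma$ if $\gamma_i\le\gamma_{i+1}$.

The Demazure atoms $\cA_\gamma$ are defined by the recursion~\eqref{eqn:E} with $\pi_i-1$ in place of $\tau_i$. Keys and atoms are both bases of the Laurent polynomials. The keys and the atoms indexed by one $\Sym_n$-orbit span the same subspace.

The following duality is known~\cite{FL09}. We include a proof in order to fix the conventions.

\begin{lem}\label{lem:dual}
The coefficient of $\cA_\zeta$ in a Laurent polynomial $f$ is $\CT\bigl(f\,\ka_{-\zeta}\,\Delta(x)\bigr)$.
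\end{lem}

\begin{proof}
Put $(f,g):=\CT(fg\Delta(x))$. We must show that $(\cA_\zeta,\ka_\gamma)=\delta_{\zeta,-\gamma}$. We have $\Delta(x)=(1-u_i)\Delta'$ with $\Delta'$ invariant under $s_i$. Therefore
\[
(\pi_if,g)=\CT\bigl((s_if-u_if)g\Delta'\bigr)=\CT\bigl(f(s_ig-u_ig)\Delta'\bigr)=(f,\pi_ig).
\]

Let $\zeta$ be dominant, and write $\gamma=w\la$ with $\la$ dominant. Then $(x^\zeta,\ka_{w\la})=(\ka_{w^{-1}\zeta},x^\la)$. If this number is nonzero, both $\zeta+w\la$ and $w^{-1}\zeta+\la$ lie in $-Q_+$. Take their inner products with $\zeta$ and $\la$ respectively, and add. This gives $\langle\zeta+w\la,\zeta+w\la\rangle\le0$, so $\gamma=-\zeta$. In that case the pairing equals one.

Now let $\zeta_i<\zeta_{i+1}$, and assume the assertion for $s_i\zeta$. We have $(\cA_\zeta,\ka_\gamma)=(\cA_{s_i\zeta},(\pi_i-1)\ka_\gamma)$. If $\gamma_i\le\gamma_{i+1}$, this is zero, and $\gamma\ne-\zeta$. Otherwise it equals $\delta_{\zeta,-\gamma}-\delta_{s_i\zeta,-\gamma}$. The last term vanishes, because $s_i\zeta$ decreases at $i$ while $-\gamma$ increases there.
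\end{proof}

\subsection{Modified nonsymmetric Macdonald polynomials}

Let $E_\eta(x;q,t)$ be the monic nonsymmetric Macdonald polynomial in the convention of~\cite{HHL08}. Its integral form $\mathcal E_\eta$ is obtained by multiplying it by factors $1-q^{l+1}t^{b+1}$ with $l,b\ge0$. It is standard that
\begin{equation}\label{eqn:q0}
\mathcal E_\eta(x;0,t)=E_\eta(x;0,t)=E_\eta(x;t).
\end{equation}
Indeed, the intertwiner that sends $E_\eta(x;q,t)$ to $E_{s_i\eta}(x;q,t)$ for $\eta_i>\eta_{i+1}$ specializes to $\tau_i$ at $q=0$. For dominant $\eta$, only one filling in the formula of~\cite{HHL08} survives at $q=0$, and it gives $x^\eta$.

We recall the construction of~\cite{BHMPS}. Let $\pol$ be the linear map that fixes $\ka_\gamma$ for $\gamma\in\Z^n_{\ge0}$ and kills the other keys. Equivalently, it fixes $\cA_\gamma$ for $\gamma\in\Z^n_{\ge0}$ and kills the other atoms. The nonsymmetric plethysm is
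\[
\Pi f:=\pol\Bigl(f\prod_{1\le i<j\le n}(1-tx_i/x_j)^{-1}\Bigr),
\]
where $\pol$ is applied to the coefficient of each power of $t$. Consider the ring of functions that are polynomial in $x_1,\ldots,x_n$ and symmetric in $x_{n+1},x_{n+2},\ldots$. It is spanned by products $f(x_1,\ldots,x_n)\,g[X]$, with $g$ symmetric in $X=x_1+x_2+\cdots$. One extends $\Pi$ to this ring by $f\,g[X]\mapsto(\Pi f)\,g[X/(1-t)]$. For $\eta\in\Z^n_{\ge0}$ and a partition $\la$, one sets
\[
\sH_{\eta|\la}:=\Pi\Bigl(\lim_{l\to\infty}\mathcal E_{(\eta,0^l,\la)}(x_1,\ldots,x_{n+l},0,\ldots,0;q,t)\Bigr),
\]
where the limit is $t$-adic. The same ring has a basis of stable atoms $\cA_{\zeta|\nu}$, obtained from $\cA_{(\zeta,\nu)}$ by Weyl symmetrization in $x_{n+1},x_{n+2},\ldots$. In particular, $\cA_{\zeta|\emptyset}=\cA_\zeta(x_1,\ldots,x_n)$.

\begin{conjecture}[\cite{BHMPS}]\label{conj:main}
The coefficients of $\sH_{\eta|\la}$ in the basis of stable atoms belong to $\Z_{\ge0}[q,t]$.
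\end{conjecture}

Let $K_{\zeta,\eta}(q,t)$ be the coefficient of $\cA_{\zeta|\emptyset}$ in $\sH_{\eta|\emptyset}$.

\begin{prop}\label{prop:K}
For $\eta,\zeta\in\Z^n_{\ge0}$, we have $\sH_{\eta|\emptyset}(x;0,t)=\Pi E_\eta$ and
\[
K_{\zeta,\eta}(0,t)=\CT\bigl(E_\eta\,\ka_{-\zeta}\,\Delta_t(x)\bigr).
\]
\end{prop}

\begin{proof}
Sorting $(\eta,0^l)$ moves only its first $n$ entries. Hence~\eqref{eqn:E} and~\eqref{eqn:q0} give $\mathcal E_{(\eta,0^l)}(x;0,t)=E_\eta(x_1,\ldots,x_n;t)$ for all $l$. This proves the first assertion. The second follows from Lemma~\ref{lem:dual}, since $\pol$ does not change the coefficient of $\cA_\zeta$.
\end{proof}

\section{A stabilization formula}\label{sec:stab}

Fix $\phi\in\Z^n$. We call the level sets of the function $i\mapsto\phi_i$ the \emph{blocks} of $\phi$. They need not be intervals. For $\mu\in\Z^n$, define
\[
E^\phi_\mu:=\prod_{C}E_{\mu|_C}(x_C;t)\prod_{i<j,\ \phi_i<\phi_j}\frac{1-tx_i/x_j}{1-x_i/x_j},
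\]
where $C$ runs over the blocks. The next lemma is an estimate of Gindikin--Karpelevich type.

\begin{lem}\label{lem:stab}
Let $N>\|\mu\|$ be an integer. Then $x^{-N\phi}E_{N\phi+\mu}-E^\phi_\mu$ is a finite sum of terms
\[
x^{N\beta+\mu'}f\qquad(\beta\in Q_+\setminus\{0\},\ \mu'\in\conv(\mu),\ f\in R).
\]
The series $E_\mu^\phi$ is a finite sum of terms of the same form with $\beta=0$.
\end{lem}

\begin{proof}
Let $\phi_+$ be the dominant rearrangement of $\phi$, and let $w$ be the shortest permutation with $w\phi_+=\phi$. Then $w$ is increasing on each block of $\phi_+$. Put $\eta':=N\phi_++w^{-1}\mu$.

We have $N>|\mu_i-\mu_j|$ for all $i,j$. So every entry of $\eta'$ in a block of $\phi_+$ exceeds every entry in the later blocks, and $\eta'$ is sorted by simple reflections inside the blocks. By~\eqref{eqn:E},
\[
E_{\eta'}=x^{N\phi_+}F,\qquad\text{where}\quad wF=\prod_CE_{\mu|_C}(x_C;t).
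\]
All exponents of $F$ lie in $\conv(\mu)$.

Choose a reduced expression $w=s_{i_l}\cdots s_{i_1}$, and apply its letters to $\eta'$ one at a time. As $w$ is shortest in its coset, each step exchanges two adjacent entries coming from different blocks, with the larger one on the left. Therefore
\[
E_{N\phi+\mu}=\tau_{i_l}\cdots\tau_{i_1}\bigl(x^{N\phi_+}F\bigr).
\]
Expanding the product by~\eqref{eqn:tau}, we obtain
\[
\tau_{i_l}\cdots\tau_{i_1}=\sum_{v\le w}c_v\,v,
\]
where $\le$ is the Bruhat order and each $c_v$ is an integral polynomial in the functions $a(x_i/x_j)$ with $i\ne j$. All these functions belong to $R$, because $a(u^{-1})=(t-u)/(1-u)$. Hence $c_v\in R$, and
\[
x^{-N\phi}E_{N\phi+\mu}=\sum_{v\le w}x^{N(v\phi_+-\phi)}\,c_v\cdot(vF).
\]

Only the full word contributes to $c_w$. Thus $c_w$ is the product of $a(x_i/x_j)$ over the pairs $i<j$ with $w^{-1}(i)>w^{-1}(j)$. These are exactly the pairs $i<j$ with $\phi_i<\phi_j$. So the term $v=w$ is $E_\mu^\phi$. For $v<w$, we have $v\phi_+-w\phi_+\in Q_+$ since $\phi_+$ is dominant. This vector is nonzero by the minimality of $w$.
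\end{proof}

\begin{thm}\label{thm:stab}
Let $\phi,\mu,\nu\in\Z^n$, and let $N>\|\mu\|+\|\nu\|$ be an integer. Assume that $\eta:=N\phi+\mu$ and $\zeta:=N\phi-\nu$ belong to $\Z_{\ge0}^n$. Then
\begin{equation}\label{eqn:stab}
K_{\zeta,\eta}(0,t)=\CT\Biggl(\prod_C\Bigl(E_{\mu|_C}(x_C;t)\,\ka_{\nu|_C}(x_C)\,\Delta_t(x_C)\Bigr)\prod_{i<j,\ \phi_i>\phi_j}\frac1{1-tx_i/x_j}\Biggr),
\end{equation}
where $C$ runs over the blocks of $\phi$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:K}, the left-hand side is the constant term of
\[
\bigl(x^{-N\phi}E_{N\phi+\mu}\bigr)\cdot\bigl(x^{N\phi}\ka_{-N\phi+\nu}\bigr)\cdot\Delta_t(x).
\]
We apply Lemma~\ref{lem:stab} to the first factor. We apply it to the second factor with $(-\phi,\nu)$ in place of $(\phi,\mu)$ and with $t=0$. The main term of the second factor is
\[
\prod_C\ka_{\nu|_C}(x_C)\prod_{i<j,\ \phi_i>\phi_j}\frac1{1-x_i/x_j}.
\]

Apart from the product of the two main terms with $\Delta_t(x)$, we get a finite sum of terms $x^{N\beta+\mu'+\nu'}f$. Here $\beta\in Q_+\setminus\{0\}$, $\mu'\in\conv(\mu)$, $\nu'\in\conv(\nu)$, and $f\in R$. Choose $p$ with $\beta_1+\cdots+\beta_p\ge1$. The $p$-th partial sum of every exponent in such a term is at least $N-\|\mu\|-\|\nu\|>0$. So these terms do not contribute to $\CT$.

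In the remaining product, consider the factor $(1-x_i/x_j)/(1-tx_i/x_j)$ of $\Delta_t(x)$. If $\phi_i<\phi_j$, it cancels against $E^\phi_\mu$. If $\phi_i>\phi_j$, its numerator cancels against the second main term. If $\phi_i=\phi_j$, it belongs to some $\Delta_t(x_C)$. This gives~\eqref{eqn:stab}.
\end{proof}

\section{Analysis of the lowest coefficient}\label{sec:low}

We need the reproducing property of Lascoux's nonsymmetric Cauchy kernel (cf.~\cite{FL09}). Let $y=(y_1,\ldots,y_r)$ and $z=(z_1,\ldots,z_r)$, and write $\CT_y$ for the constant term in $y$.

\begin{lem}\label{lem:rep}
If $f$ is a polynomial in $y_1^{-1},\ldots,y_r^{-1}$, then
\[
\CT_y\Bigl(f(y)\,\Delta(y)\prod_{p\le p'}\frac1{1-y_p/z_{p'}}\Bigr)=f(z),
\]
where the kernel is expanded in powers of the $y_p/z_{p'}$.
\end{lem}

\begin{proof}
The only factor of the kernel involving $y_r$ is $(1-y_r/z_r)^{-1}$, and $f(y)\Delta(y)$ is a polynomial in $y_r^{-1}$. So taking the constant term in $y_r$ removes this factor and substitutes $z_r$ for $y_r$. The resulting factors $1-y_p/z_r$ ($p<r$) of $\Delta$ cancel those of the kernel. What is left is the same expression for $r-1$ variables, with $z_r$ as a parameter in $f$. We conclude by induction.
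\end{proof}

We now choose interleaved blocks. Fix $m,r\ge1$ and a set partition $\{1,\ldots,r\}=C_1\sqcup\cdots\sqcup C_s$. Put $n:=(m+1)r$, and rename $x_1,\ldots,x_n$, in this order, as
\[
y^{(1)}_1,\ldots,y^{(m)}_1,\,z_1,\quad y^{(1)}_2,\ldots,y^{(m)}_2,\,z_2,\quad\ldots,\quad y^{(1)}_r,\ldots,y^{(m)}_r,\,z_r.
\]
Let $\phi\in\Z^n$ take the value $s+j$ at the position of $y^{(j)}_p$, and the value $b$ at the position of $z_p$ for $p\in C_b$. For $\mu\in\Z^n$, let $\mu^j\in\Z^r$ be its restriction to the positions of $y^{(j)}$, and let $\mu^0\in\Z^r$ be its restriction to the positions of $z$.

\begin{thm}\label{thm:low}
Let $\mu,\nu\in\Z^n$ satisfy $\mu^j,\nu^j\in\Z^r_{\le0}$ for $1\le j\le m$. Let $N>\|\mu\|+\|\nu\|$, and put
\[
\eta:=N\phi+\mu,\qquad\zeta:=N\phi-\nu,\qquad d:=-\sum_{j=1}^m\bigl(|\mu^j|+|\nu^j|\bigr).
\]
Then $\eta,\zeta\in\Z^n_{\ge0}$ and $K_{\zeta,\eta}(0,t)\in c\,t^d+t^{d+1}\Z[t]$, where
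\begin{equation}\label{eqn:c}
c=\CT\Biggl(\prod_{j=1}^m\ka_{\mu^j}(z)\ka_{\nu^j}(z)\prod_{b=1}^s\Bigl(\ka_{\mu^0|_{C_b}}(z_{C_b})\,\ka_{\nu^0|_{C_b}}(z_{C_b})\,\Delta(z_{C_b})\Bigr)\Biggr).
\end{equation}
\end{thm}

\begin{proof}
All entries of $\phi$ are positive, so $\eta$ and $\zeta$ are nonnegative and Theorem~\ref{thm:stab} applies. The blocks of $\phi$ are $y^{(1)},\ldots,y^{(m)}$ and $z_{C_1},\ldots,z_{C_s}$.

Consider the total degree in all the $y$-variables. The product over the blocks in~\eqref{eqn:stab} is homogeneous of degree $-d$. The function $\phi$ is larger at every $y$-position than at every $z$-position. So the only other factors in~\eqref{eqn:stab} that are not of degree zero are
\begin{equation}\label{eqn:edges}
\bigl(1-t\,y^{(j)}_p/z_{p'}\bigr)^{-1}\qquad(1\le j\le m,\ p\le p').
\end{equation}
Only the degree $d$ part of their product contributes to the constant term, and it is $t^d$ times a Laurent polynomial independent of $t$. Hence $t^d$ divides $K_{\zeta,\eta}(0,t)$. Moreover, the coefficient of $t^d$ is computed by putting $t=1$ in~\eqref{eqn:edges} and $t=0$ in all other factors.

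After this substitution, the variables $y^{(j)}$ occur only in
\[
\ka_{\mu^j}(y^{(j)})\,\ka_{\nu^j}(y^{(j)})\,\Delta(y^{(j)})\prod_{p\le p'}\frac1{1-y^{(j)}_p/z_{p'}}.
\]
The two keys have only nonpositive exponents, since these lie in $\conv(\mu^j)$ and $\conv(\nu^j)$. By Lemma~\ref{lem:rep}, the constant term in $y^{(j)}$ is $\ka_{\mu^j}(z)\ka_{\nu^j}(z)$. The blocks $z_{C_b}$ supply the remaining factors of~\eqref{eqn:c}.
\end{proof}

\begin{cor}\label{cor:univ}
Let $\gamma^1,\ldots,\gamma^m,\xi\in\Z^r$, and let $e$ be an integer at least as large as every entry of every $\gamma^j$. In Theorem~\ref{thm:low}, take $s=1$ and
\[
\mu=0,\qquad\nu^j=\gamma^j-(e^r)\quad(1\le j\le m),\qquad\nu^0=((me)^r)-\xi,
\]
where $(e^r)=(e,\ldots,e)$. Then $\eta=N\phi$, and $c$ is the coefficient of $\cA_\xi$ in $\ka_{\gamma^1}\cdots\ka_{\gamma^m}$.
\end{cor}

\begin{proof}
The powers of $z_1\cdots z_r$ cancel in~\eqref{eqn:c}, so $c=\CT\bigl(\ka_{\gamma^1}\cdots\ka_{\gamma^m}\,\ka_{-\xi}\,\Delta(z)\bigr)$. Now apply Lemma~\ref{lem:dual}.
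\end{proof}

For $s=1$, the vector $\phi$ is $(2,3,\ldots,m+1,1)$ repeated $r$ times. So Corollary~\ref{cor:univ} proves Theorem~\ref{fthm:univ}.

\section{A negative constant term}\label{sec:seed}

Fix $k\ge1$, and put $s:=2k-1$ and $r:=2s$. Let
\[
\theta:=(1^k,0^{k-1},1^{k-1},0^k)\in\Z^{r}.
\]
For $A\subset\{1,\ldots,r\}$, write $\epsilon_A:=\sum_{p\in A}\epsilon_p$. Let $\mathcal F$ be the family of subsets $A$ with
\[
\#A=s\qquad\text{and}\qquad\#\bigl(A\cap\{1,\ldots,s\}\bigr)\le k.
\]
The weight $-\theta$ is minuscule. So $\ka_{-\theta}$ is the multiplicity-free sum of the monomials whose exponents are the rearrangements of $-\theta$ lying in $-\theta+Q_+$. For an $s$-element set $A$, we have $\theta-\epsilon_A\in Q_+$ if and only if
\[
\#\bigl(A\cap\{1,\ldots,p\}\bigr)\le\theta_1+\cdots+\theta_p\qquad(1\le p\le r).
\]
The inequality for $p=s$ implies all the others. Therefore
\begin{equation}\label{eqn:key}
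\ka_{-\theta}(z)=\sum_{A\in\mathcal F}z^{-\epsilon_A}.
\end{equation}

\begin{prop}[cf.~\cite{HY}]\label{prop:seed}
The number
\[
c_k:=\CT\Bigl(\ka_{-\theta}(z)^2\prod_{b=1}^{s}z_bz_{b+s}\bigl(1-z_b/z_{b+s}\bigr)\Bigr)
\]
is given by
\[
c_k=2\binom{2k-1}{k}^2-(2k-1)\binom{2k-2}{k-1}^2=\frac{2k-1}{k^2}\binom{2k-2}{k-1}^2\bigl(2-(k-2)^2\bigr).
\]
In particular, $c_4=-350$, and $c_k\to-\infty$ as $k\to\infty$.
\end{prop}

\begin{proof}
By~\eqref{eqn:key}, $c_k$ is the sum of $(-1)^{\#I}$ over the triples $(A,B,I)$ with $A,B\in\mathcal F$, $I\subset\{1,\ldots,s\}$, and
\[
\epsilon_A+\epsilon_B=(1^r)+\sum_{b\in I}(\epsilon_b-\epsilon_{b+s}).
\]
Summing the first $s$ coordinates gives $s+\#I\le2k=s+1$. So $\#I\le1$.

If $I=\emptyset$, then $B$ is the complement of $A$. Both lie in $\mathcal F$ if and only if $A$ has $k$ elements in one half of $\{1,\ldots,r\}$ and $k-1$ in the other. There are $2\binom{2k-1}k^2$ such sets.

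If $I=\{b\}$, then both sets contain $b$, neither contains $b+s$, and they are complementary elsewhere. Each must have exactly $k$ elements in the first half. So $A$ is determined by $k-1$ of the other $2k-2$ elements of the first half, together with $k-1$ of the other $2k-2$ elements of the second half. Every such choice is allowed. This gives $\binom{2k-2}{k-1}^2$ triples for each of the $2k-1$ values of $b$.

This proves the first formula. The second follows from $\binom{2k-1}k=\frac{2k-1}k\binom{2k-2}{k-1}$. For $k=4$, we get $2\cdot35^2-7\cdot20^2=-350$.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Nonsymmetric Macdonald polynomials}

\begin{thm}\label{thm:neg}
Let $k\ge1$ and $n\ge8k-4$. There are $\eta,\zeta\in\Z_{\ge0}^n$ such that
\[
K_{\zeta,\eta}(0,t)\in c_k\,t^{4k-2}+t^{4k-1}\Z[t].
\]
In particular, Conjecture~\ref{conj:main} is false for every $n\ge28$.
\end{thm}

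\begin{proof}
Let $s$, $r$, and $\theta$ be as in Section~\ref{sec:seed}. Suppose first that $n=2r=8k-4$. Apply Theorem~\ref{thm:low} with $m=1$, $C_b=\{b,b+s\}$, and
\[
\mu^1=\nu^1=-\theta,\qquad\mu^0=(1^r),\qquad\nu^0=0.
\]
Then $d=2s=4k-2$. The factor of~\eqref{eqn:c} attached to $C_b$ is $z_bz_{b+s}(1-z_b/z_{b+s})$. Hence $c=c_k$.

For larger $n$, append zeros to $\mu$ and $\nu$, and append the values $s+2,s+3,\ldots$ to $\phi$. Each new position is a block by itself, and it lies in no pair $i<j$ with $\phi_i>\phi_j$. So the right-hand side of~\eqref{eqn:stab} is unchanged.

The last assertion is the case $k=4$, by Proposition~\ref{prop:seed}.
\end{proof}

\begin{ex}\label{ex:28}
For $k=4$, we have $\|\mu\|+\|\nu\|=28$, so we may take $N=30$. With
\[
\theta=(1,1,1,1,0,0,0,1,1,1,0,0,0,0),
\]
the two vectors in $\Z_{\ge0}^{28}$ are given by
\begin{align*}
\eta_{2p-1}&=240-\theta_p,&\zeta_{2p-1}&=240+\theta_p&&(1\le p\le14),\\
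\eta_{2b}=\eta_{2b+14}&=30b+1,&\zeta_{2b}=\zeta_{2b+14}&=30b&&(1\le b\le7).
\end{align*}
The coefficient of $q^0t^{14}\cA_\zeta$ in $\sH_{\eta|\emptyset}$ is $-350$.
\end{ex}

\begin{rem}\label{rem:ends}
\textbf{(1)} For $k\ge4$, the negative coefficient is the lowest one. Hence multiplying $\sH_{\eta|\emptyset}$ by a power series in $q,t$ with positive constant term does not restore positivity. For the same reason, $K_{\zeta,\eta}(0,t)$ is a negative number for all small $t>0$.

\textbf{(2)} The failure is invisible at both ends of the interval $0\le t\le1$. At $t=0$, we have $\Pi E_\eta=\ka_\eta$, which is a sum of atoms. At $t=1$, we have $E_\eta=x^\eta$ and $\Delta_t=1$. So $K_{\zeta,\eta}(0,1)$ is the coefficient of $x^{-\eta}$ in $\ka_{-\zeta}$, a weight multiplicity of a Demazure module.
\end{rem}

\subsection{Quiver Kostka--Shoji polynomials}

We recall the polynomials of~\cite{OS22} in the case of complete flags, with all arrow parameters set equal to $t$. Let $\mathbf i=(i_1,\ldots,i_n)$ be a word in the vertices of a quiver, and let $C$ run over the level sets of $j\mapsto i_j$. A weight $\mu\in\Z^n$ is called dominant for $\mathbf i$ if every $\mu|_C$ is dominant. The word defines Lusztig's convolution diagram, a vector bundle over a product of flag varieties, and $\mu$ defines a line bundle on it. The graded Euler characteristic of this line bundle is obtained from
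\[
x^\mu\,\Omega_{\mathbf i},\qquad\Omega_{\mathbf i}:=\prod_{j<l}\ \prod_{\text{arrows }i_j\to i_l}\frac1{1-tx_j/x_l},
\]
by applying $\pi_{w_0}$ in each set of variables $x_C$. For $\la$ dominant for $\mathbf i$, the Kostka--Shoji polynomial $\mathcal K^{\mathbf i}_{\la,\mu}(t)$ is the coefficient of the product of Schur polynomials $\prod_Cs_{\la|_C}(x_C)$. By Lemma~\ref{lem:dual} and the self-adjointness of the $\pi_i$ shown in its proof,
\begin{equation}\label{eqn:KS}
\mathcal K^{\mathbf i}_{\la,\mu}(t)=\CT\Bigl(x^\mu\,\Omega_{\mathbf i}\prod_Cs_{\la|_C}(x_C^{-1})\,\Delta(x_C)\Bigr).
\end{equation}
Orr and Shimozono conjectured that the higher cohomology vanishes when $\mu$ is dominant for $\mathbf i$, and hence that $\mathcal K^{\mathbf i}_{\la,\mu}(t)\in\Z_{\ge0}[t]$.

\begin{thm}\label{thm:quiver}
Consider the quiver with vertices $0,1,\ldots,9$ and one arrow $0\to b$ for each $1\le b\le9$. There are a word $\mathbf i$ of length $42$ and weights $\la,\mu$, dominant for $\mathbf i$, such that $\mathcal K^{\mathbf i}_{\la,\mu}(t)=-350\,t^{28}$. In particular, the corresponding line bundle has nonzero cohomology in some odd degree.
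\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec:seed} with $k=4$. Attach the variables $y_1,\ldots,y_{14}$ to the vertex $0$, and $z_b,z_{b+7}$ to the vertex $b$ for $1\le b\le7$. Attach $v_1,\ldots,v_7$ to the vertex $8$, and $v'_1,\ldots,v'_7$ to the vertex $9$. Put
\[
(f_1,\ldots,f_7):=(5,6,7,11,12,13,14).
\]
Start from the sequence $y_1,z_1,\ldots,y_{14},z_{14}$, and insert $v_j,v'_j$ directly after $z_{f_j}$. This order of the variables defines $\mathbf i$. Let $\mu$ be $0$ at the vertex $0$ and $1$ at all other positions. Let $\la$ be $2$ at the vertex $0$ and $0$ at all other positions. Both weights are constant at each vertex, and hence dominant for $\mathbf i$.

Only the part of $\Omega_{\mathbf i}$ of degree $28$ in $y$ contributes to~\eqref{eqn:KS}. So $\mathcal K^{\mathbf i}_{\la,\mu}(t)=t^{28}\mathcal K^{\mathbf i}_{\la,\mu}(1)$. We first take the constant term in $v$. Since $\Delta(v)=\det(v_j^{\,l-j})_{j,l}$, we have
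\[
\CT_v\Bigl(v_1\cdots v_7\,\Delta(v)\prod_{j=1}^7\prod_{p\le f_j}\frac1{1-y_p/v_j}\Bigr)=\det\bigl(h_{1-j+l}(y_1,\ldots,y_{f_j})\bigr)_{j,l=1}^7,
\]
where $h_i$ is the complete symmetric polynomial. By the flagged Jacobi--Trudi identity~\cite{Wac85} for a single column, this determinant is the sum of $y_{p_1}\cdots y_{p_7}$ over all $p_1<\cdots<p_7$ with $p_j\le f_j$. These conditions amount to $p_3\le7$, which says that the complement of $\{p_1,\ldots,p_7\}$ lies in $\mathcal F$. By~\eqref{eqn:key}, the determinant equals $y_1\cdots y_{14}\,\ka_{-\theta}(y)$.

The constant term in $v'$ gives the same polynomial. The factor $(y_1\cdots y_{14})^2$ cancels against $s_{(2^{14})}(y^{-1})$. Therefore
\[
\mathcal K^{\mathbf i}_{\la,\mu}(1)=\CT\Bigl(\ka_{-\theta}(y)^2\,\Delta(y)\prod_{p\le p'}\frac1{1-y_p/z_{p'}}\prod_{b=1}^7z_bz_{b+7}\bigl(1-z_b/z_{b+7}\bigr)\Bigr).
\]
By Lemma~\ref{lem:rep} and Proposition~\ref{prop:seed}, this is $c_4=-350$.
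\end{proof}

{\footnotesize
\begin{thebibliography}{BHMPS}

\bibitem[BHMPS]{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~H.~Seelinger, \emph{Flagged LLT polynomials, nonsymmetric plethysm, and nonsymmetric Macdonald polynomials}, arXiv:2506.09015.

\bibitem[BMP]{BMP} J.~Blasiak, J.~Morse, and A.~Pun, \emph{Demazure crystals and the Schur positivity of Catalan functions}, Invent. Math. \textbf{236} (2024).

\bibitem[FL09]{FL09} A.~M.~Fu and A.~Lascoux, \emph{Non-symmetric Cauchy kernels for the classical groups}, J. Combin. Theory Ser. A \textbf{116} (2009).

\bibitem[HHL08]{HHL08} J.~Haglund, M.~Haiman, and N.~Loehr, \emph{A combinatorial formula for nonsymmetric Macdonald polynomials}, Amer. J. Math. \textbf{130} (2008).

\bibitem[Hai01]{Hai01} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[HY]{HY} Hodges and Yin, preprint on counterexamples to the Reiner--Shimozono conjecture, 2026 (cited from memory).

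\bibitem[Kat23]{Kat23} S.~Kato, \emph{A geometric realization of Catalan functions}, arXiv:2301.00862.

\bibitem[Kat25]{Kat25} S.~Kato, \emph{Categorification of $k$-Schur functions and refined Macdonald positivity}, arXiv:2505.23202.

\bibitem[Kno07]{Kno07} F.~Knop, \emph{Composition Kostka functions}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.

\bibitem[Lap22]{Lap22} L.~Lapointe, \emph{$m$-Symmetric functions, non-symmetric Macdonald polynomials and positivity conjectures}, arXiv:2206.05177.

\bibitem[LLM03]{LLM03} L.~Lapointe, A.~Lascoux, and J.~Morse, \emph{Tableau atoms and a new Macdonald positivity conjecture}, Duke Math. J. \textbf{116} (2003).

\bibitem[OS22]{OS22} D.~Orr and M.~Shimozono, \emph{Quiver Hall--Littlewood functions and Kostka--Shoji polynomials}, Pacific J. Math. \textbf{319} (2022).

\bibitem[Pol89]{Pol89} P.~Polo, \emph{Vari\'et\'es de Schubert et excellentes filtrations}, Ast\'erisque \textbf{173--174} (1989).

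\bibitem[Pun16]{Pun16} A.~Pun, \emph{On decomposition of the product of Demazure atoms and Demazure characters}, Ph.D. thesis, University of Pennsylvania, 2016.

\bibitem[Wac85]{Wac85} M.~L.~Wachs, \emph{Flagged Schur functions, Schubert polynomials, and symmetrizing operators}, J. Combin. Theory Ser. A \textbf{40} (1985).

\end{thebibliography}}
\end{document}
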